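\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin = 2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DM}{\mathcal{L}}
\newcommand{\quilt}{\operatorname{Quilts}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\title[Covers and completion of the medium roast order]
{Covering Relations and the Dedekind--MacNeille Completion
of the Medium Roast Order}
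\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The medium roast order on Fubini words records the containments among the
Pawlowski--Rhoades varieties, and it extends Bruhat order from permutations to
ordered set partitions. We determine all of its covering relations and its
Dedekind--MacNeille completion. The latter is the problem that led Billey and
Konvalinka to introduce quilts of alternating sign matrices. Every cover is a
transposition, a pushback, or a move that we call a \emph{slide}. The
completion is obtained from the quilts of Fubini words by taking pointwise
maxima and applying an explicit closure operator, and we list its
join-irreducible and meet-irreducible elements. Unlike the lattice of
alternating sign matrices, the completion is in general not distributive, its
size can be doubly exponential, and computing joins in it is NP-hard.
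\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two basic facts describe the shape of Bruhat order on the symmetric group
$S_n$. Its covering relations are the transpositions that create exactly one
inversion, and, by a theorem of Lascoux and Sch\"utzenberger \cite{LS}, its
Dedekind--MacNeille completion is the lattice of $n\times n$ alternating sign
matrices (ASMs). The goal of this paper is to find the counterparts of both
facts for ordered set partitions.

A \emph{Fubini word} is a surjection $w\colon[n]\to[k]$, and $W_{n,k}$ denotes
the set of these words. Pawlowski and Rhoades \cite{PR} introduced the variety
$X_{n,k}$ of $n$-tuples of lines that span $\CC^k$, which plays the role of the
flag variety for the Delta Conjecture. They decomposed it into cells $C_w$
indexed by $W_{n,k}$. Setting $v\le w$ when
$\overline C_w\subseteq\overline C_v$ gives the \emph{medium roast order}, so
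named in \cite{BR,Ryan}. For $k=n$ it is Bruhat order. For $k<n$ the closure of
a cell need not be a union of cells, and a covering relation can change the
dimension by more than one.

Pawlowski and Rhoades asked for a combinatorial description of this order
\cite[Prob.~9.5]{PR}. Billey and Ryan \cite{BR,Ryan} gave criteria for comparing
two words and found several families of covers. Ryan and Striker independently
asked for the Dedekind--MacNeille completion. That question motivated the
definition of \emph{quilts} by Billey and Konvalinka \cite{BK}, who embedded
$W_{n,k}$ in the lattice $\quilt(C_k,B_n)$ by sending $w$ to the generic rank
function $f_w$ of its cell. They left open both the list of covers
\cite[Rem.~4.4]{BK} and the completion \cite[Open problem~9.3]{BK}. We solve
these two problems. Throughout, we assume that $2\le k\le n$.

Our first main result is stated in full as Theorem~\ref{thm:covers}. The three
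moves that appear in it are defined in Section~\ref{sec:covers}.

\begin{theorem}
The words that cover $v$ in the medium roast order are exactly the
transpositions, the pushbacks and the slides of $v$. The poset $W_{n,k}$ is
ranked if and only if $k\le3$ or $k=n$.
\end{theorem}

The corner sum matrices of ASMs are the pointwise maxima of the rank tables of
permutations. For Fubini words, pointwise maxima of the quilts $f_w$ remember
too much, and one has to decide which ranks to forget. Call a set
$A\subseteq[n]$ \emph{visible} for a quilt $g$ if it contains the first $g(k,A)$
positive integers, and put
\begin{equation}\label{eq:hat}
\widehat g(h,J)=\min\{\,g(h,A)+|J\setminus A| \colon A \text{ is visible for } g\,\}.
\end{equation}
For $X\subseteq W_{n,k}$, let $f_X$ be the pointwise maximum of the quilts $f_w$
with $w\in X$; by convention, $f_\emptyset$ is the least quilt.

\begin{theorem}\label{thm:completion}
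The Dedekind--MacNeille completion of the medium roast order is
\[
\DM_{n,k}=\{\,\widehat{f_X}\colon X\subseteq W_{n,k}\,\},
\]
with the reverse of the pointwise order. The embedding is $w\mapsto f_w$.
\end{theorem}

When $k=n$, the visible sets are the initial intervals, and $\DM_{n,n}$ is the
ASM lattice. A finite lattice is determined by its join-irreducible and
meet-irreducible elements and the order relations between them. We list both
families for $\DM_{n,k}$ in Theorems~\ref{thm:join} and~\ref{thm:meet}. The
first family generalizes the bigrassmannian permutations, and the
classification of the second depends on knowing all covers. The list of
join-irreducibles leads to the following estimates, see Theorem~\ref{thm:size}.

\begin{theorem}
Let $n\to\infty$. If $k=o(n)$, then
$\log_2|\DM_{n,k}|\sim\binom{n-k+1}{k-1}$. If $0.28n\le k\le0.72n$, then
$\log_2|\DM_{n,k}|=\varphi^{n+o(n)}$, where $\varphi=(1+\sqrt5)/2$.
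\end{theorem}

In \cite[Open problem~9.3]{BK} the completion was expected to be a sublattice of
the quilt lattice. It is an induced subposet, but for $k<n$ it is not
distributive, so it is not isomorphic to a sublattice. A related phenomenon was
found by Gao and Xu \cite{GX}, who realized the completions of the parabolic
quotients of $S_n$ as subposets of the ASM lattice with a modified meet. Our use
of irreducible elements follows Lascoux--Sch\"utzenberger \cite{LS} and Reading
\cite{Reading}.

Section~\ref{sec:background} sets up notation and describes the closures of the
cells by means of flags. In Section~\ref{sec:covers} we classify the covering
relations, and in Section~\ref{sec:completion} we prove
Theorem~\ref{thm:completion}. The irreducible elements are determined in
Section~\ref{sec:irreducible}. In Section~\ref{sec:enumeration} we estimate the
size of the completion and show that deciding whether given Fubini words have a
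common upper bound is NP-complete. We close with some questions in
Section~\ref{sec:final}.

\section{Background}\label{sec:background}

We write $[n]=\{1,\ldots,n\}$, and we abbreviate $J\cup\{j\}$ and
$J\setminus\{j\}$ to $J+j$ and $J-j$.

\subsection{Completions and quilts}\label{sub:completions}

Let $P$ be an induced subposet of a finite lattice $L$. Then $L$ is the
\emph{Dedekind--MacNeille completion} of $P$ if and only if each element of $L$
is both a join and a meet of (possibly empty) subsets of $P$, see
\cite[Ch.~7]{DP}. An element of $L$ is \emph{join-irreducible} if it is not the
join of the elements smaller than it. In the completion, all such elements lie
in $P$. Moreover, $x\in P$ is join-irreducible if and only if there is $y\in P$
with $x\not\le y$ such that $x'\le y$ for all $x'\in P$ with $x'<x$. The dual
statements hold for \emph{meet-irreducible} elements.

In this paper, a \emph{quilt} is a quilt of type $(C_k,B_n)$ in the sense of
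\cite{BK}. This is an integer function $g(h,J)$, defined for $0\le h\le k$ and
$J\subseteq[n]$, such that $g(0,J)=g(h,\emptyset)=0$, $g(k,[n])=k$, and $g$ grows
by $0$ or $1$ when $h$ increases by one or an element is added to $J$ (Boolean
growth). Quilts form a distributive lattice under pointwise maximum and minimum,
with least element $\max\{0,h+|J|-n\}$ \cite[\S3]{BK}.

\subsection{Fubini words}

Let $w\in W_{n,k}$. A position is \emph{initial} if it holds the first
occurrence of a letter, and \emph{redundant} otherwise. Denote the initial
positions by $1=p_1<\cdots<p_k$, and set $p_{k+1}=n+1$. The letters
$\pi_l=w(p_l)$ form a permutation $\pi\in S_k$. The \emph{level} of a position
$j$ is the number $\lambda(j)$ with $w(j)=\pi_{\lambda(j)}$. We write
\[
L_l=\lambda^{-1}(l),\qquad A_l=L_1\cup\cdots\cup L_l,\qquad
P_l=\{\pi_1,\ldots,\pi_l\},\qquad \rho(h,l)=|P_l\cap[h]|.
\]
Note that $[l]\subseteq[p_{l+1}-1]\subseteq A_l$. We identify $w$ with the pair
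$(\lambda,\pi)$. Here $\pi$ can be any permutation, and $\lambda$ can be any
surjection with $\min L_1<\cdots<\min L_k$. For example, $w=41321$ has
$\lambda=12342$ and $\pi=4132$.

\subsection{Cells and rank functions}

Let $\pr_h$ be the projection of $\CC^k$ onto the first $h$ coordinates. The
\emph{lead} of a nonzero vector is the index of its first nonzero coordinate,
and $\lead V$ is the set of leads that occur in a subspace $V$. Thus
$\dim\pr_hV=|\lead V\cap[h]|$. It follows that if $H\subsetneq V$ and $z$ is a
generic vector of $V$, then
\begin{equation}\label{eq:genericvector}
\lead(H+\CC z)=\lead H+\min(\lead V\setminus\lead H).
\end{equation}
A complete flag $V_\bullet=(0=V_0\subset\cdots\subset V_k=\CC^k)$ has
\emph{type} $\pi$ if $\lead V_l=P_l$ for all $l$. The flags of type $\pi$ form a
Schubert cell $\Omega_\pi$ of dimension $\binom k2-\inv\pi$, namely the orbit of
a coordinate flag under the lower unitriangular group $U$. Its closure consists
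of the flags of type $\sigma\ge\pi$ in Bruhat order, that is, the flags with
$\dim\pr_hV_l\le\rho(h,l)$ for all $h$ and $l$ \cite[Ch.~10]{Fulton}.

We represent points of $X_{n,k}$ by complex $k\times n$ matrices $M$ of rank $k$
with nonzero columns $M_1,\ldots,M_n$, and all matrices below are of this kind.
When $M$ is fixed, $\spn J$ denotes the span of the columns indexed by $J$, and
$f_M(h,J)=\dim\pr_h\spn J$. The cell of $w=(\lambda,\pi)$ is
\[
C_w=\{M\colon \text{for some } V_\bullet\in\Omega_\pi,\
M_j\in V_{\lambda(j)}\setminus V_{\lambda(j)-1}\text{ for all }j\}.
\]
The flag is determined by $M$, since
$V_l=\spn{\{p_1,\ldots,p_l\}}=\spn{A_l}$. These are the cells of \cite{PR}.
Indeed, $C_w$ contains the pattern matrices of $w$ and is stable under $U$ and
under scaling of columns, and both families of cells partition $X_{n,k}$. The
cell is irreducible, and its dimension in $X_{n,k}$ is
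\begin{equation}\label{eq:dim}
\dim C_w=\binom k2-\inv\pi+\sum_{j=1}^n(\lambda(j)-1).
\end{equation}
The quilt $f_w$ is the pointwise maximum of $f_M$ over $M\in C_w$. It equals
$f_M$ for generic $M\in C_w$.

\begin{defin}
Let $v=(\lambda,\pi)$. A \emph{$v$-flag} for a matrix $M$ is a flag
$V_\bullet\in\overline\Omega_\pi$ with $M_j\in V_{\lambda(j)}$ for all $j$. It
\emph{drops} the position $j$ if $M_j\in V_{\lambda(j)-1}$.
\end{defin}

The next two lemmas restate the rank conditions of \cite[\S5]{PR} and the Alpha
Test of \cite{BR} in the form that we need. We include short proofs.

\begin{lemma}\label{lem:closure}
For $v=(\lambda,\pi)$ and a matrix $M$, the following are equivalent:
\begin{enumerate}
\item $M\in\overline C_v$;
\item $M$ has a $v$-flag;
\item $f_M(h,A_l)\le\rho(h,l)$ for all $h,l\in[k]$.
\end{enumerate}
Furthermore, for each $j$, the matrices with a $v$-flag that drops $j$ form a
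closed set.
\end{lemma}

\begin{proof}
The tuples $(V_\bullet,z_1,\ldots,z_n)$ with $V_\bullet\in\overline\Omega_\pi$
and $z_j\in V_{\lambda(j)}$ form a vector bundle over an irreducible projective
variety. Forgetting the flag is a closed map, and it sends a dense open subset
onto $C_v$. This proves the equivalence of (1) and (2), as well as the last
statement. Clearly (2) implies (3).

Assume (3). We construct a $v$-flag from the top down. Given $V_{l+1}$, let
$K_h$ be the kernel of $\pr_h$ on $V_{l+1}$. Since $\dim\spn{A_l}\le l$, there is
a least $c$ with $\spn{A_l}+K_c\ne V_{l+1}$. Let $V_l$ be a hyperplane of
$V_{l+1}$ containing $\spn{A_l}+K_c$. For $h<c$ we have
$\pr_hV_l=\pr_h\spn{A_l}$, and for $h\ge c$ we have
$\dim\pr_hV_l=\dim\pr_hV_{l+1}-1\le\rho(h,l+1)-1$. In both cases
$\dim\pr_hV_l\le\rho(h,l)$.
\end{proof}

Hence $v\le w$ if and only if $f_w$ satisfies the inequalities in (3), if and
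only if $f_w\le f_v$, and if and only if a generic matrix in $C_w$ has a
$v$-flag.

\begin{lemma}\label{lem:rank}
For $w=(\lambda,\pi)$, we have
\begin{equation}\label{eq:rank}
f_w(h,J)=\min_{0\le l\le k}\bigl(\rho(h,l)+|J\setminus A_l|\bigr).
\end{equation}
Also $f_w(h,J)\ge|w(J)\cap[h]|$, with equality if $J=[j]$ or $J=A_l$.
\end{lemma}

\begin{proof}
The group $U$ preserves $f_M$, so we may take $V_\bullet$ to be the coordinate
flag. Column $j$ then has independent generic entries in the rows
$P_{\lambda(j)}$ and zeros elsewhere. By K\H onig's theorem, the rank of the
submatrix on $[h]\times J$ is the least number of rows and columns that cover
its nonzero entries. The rows $P_l\cap[h]$ and the columns $J\setminus A_l$
form a cover, and every cover contains one of these: take $l$ to be the largest
level of a column that it does not use, or $0$ if there is none. This gives
\eqref{eq:rank}. The inequality holds because $C_w$ contains the matrix whose
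$j$-th column is the $w(j)$-th unit vector. If $J=[j]$ or $J=A_l$, then $\spn J$
is the member of the flag with lead set $w(J)$.
\end{proof}

The following consequence says that a column outside the span of the first
$p-1$ columns is at least as generic as each of the first $p$ columns. It is the
only way in which genericity enters the proof of
Proposition~\ref{prop:complete}.

\begin{lemma}\label{lem:dominate}
Let $M\in C_w$ be generic, and suppose that $M_a\notin\spn{[p-1]}$. If
$a\notin J$ and $\pr_hM_a\in\pr_h\spn J$, then $\pr_hM_j\in\pr_h\spn J$ for all
$j\le p$.
\end{lemma}

\begin{proof}
We have $\spn{[p-1]}=V_m$, where $m$ is the number of initial positions before
$p$. Therefore $\lambda(a)\ge m+1\ge\lambda(j)$. Let $l$ attain the minimum in
\eqref{eq:rank} for $J+a$. Since $f_w(h,J)=f_w(h,J+a)$, we must have $a\in A_l$.
Then $j\in A_l$, and $f_w(h,J+j)\le\rho(h,l)+|J\setminus A_l|=f_w(h,J)$.
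\end{proof}

\section{Covering relations}\label{sec:covers}

In this section we fix $v=(\lambda,\pi)\in W_{n,k}$. The symbols $p_l$, $L_l$,
$A_l$ and $P_l$ always refer to $v$.

A \emph{transposition} of $v$ is a word $(\lambda,\pi')$ such that $\pi'$ covers
$\pi$ in Bruhat order. A \emph{pushback} of $v$ is obtained by choosing a
redundant position of level at least $2$ and lowering its level by one, without
changing $\pi$. By Lemma~\ref{lem:closure} and \eqref{eq:dim}, these words lie
above $v$ and their cells have dimension $\dim C_v-1$. Hence they cover $v$, as
was observed in \cite[\S4]{BR}.

The remaining covers arise when an initial position is lowered. Call level $l$
\emph{open} if $L_l$ contains a redundant position smaller than $p_{l+1}$. In
that case another position of the same level can take over the role of $p_l$.
Otherwise the later levels have to move as well.

\begin{defin}\label{def:slide}
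Choose levels $2\le t\le b\le e\le k$. If $b=e$, let $R=\emptyset$. If $b<e$,
choose a redundant position $a\in L_b$ and let $R=\{a\}$. Suppose that:
\begin{itemize}
\item[(S1)] $\pi_l<\pi_t$ for $t<l\le b$, and $\pi_l>\pi_t$ for $b<l\le e$;
\item[(S2)] $e$ is the first level $l\ge t$ such that $l$ is open or $R$ contains
a position smaller than $p_{l+1}$;
\item[(S3)] if $t<e$, then $L_t\subseteq R+p_t$.
\end{itemize}
Set $\mu_l=\pi_t$ for $t\le l\le b$. For $b<l\le e$, set $\mu_l=\pi_l$ if
$\pi_l=\min\{\pi_l,\ldots,\pi_e\}$, and $\mu_l=\mu_{l-1}$ otherwise. The
\emph{slide} of $v$ with data $(t,b,e,R)$ is the word $(\lambda',\pi')$, where
\[
\lambda'(j)=\begin{cases}
\lambda(j)-1 & j\in(L_t\cup\cdots\cup L_{e-1}\cup\{p_e\})\setminus R,\\
e & j\in R,\\
\lambda(j) & \text{otherwise,}
\end{cases}
\]
and where $\pi'$ has $P'_{l-1}=P_l-\mu_l$ for $t\le l\le e$, its other initial
sets being those of $\pi$.
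\end{defin}

Since $\mu_l\in\{\mu_{l-1},\pi_l\}$, the sets $P'_l$ are nested, so $\pi'$ is a
permutation. By (S2), the minimum $q$ of $(L_e-p_e)\cup R$ lies between $p_e$ and
$p_{e+1}$. The minima of the levels of $\lambda'$ are therefore
\[
p_1<\cdots<p_{t-1}<p_{t+1}<\cdots<p_e<q<p_{e+1}<\cdots<p_k,
\]
and the slide is a Fubini word. Its sets $A'_l$ agree with those of $v$, except
that
\begin{equation}\label{eq:newsets}
A'_{l-1}=A_l\setminus R\quad(t\le l<e),\qquad
A'_{e-1}=(A_{e-1}+p_e)\setminus R.
\end{equation}
From (S1) and induction on $l$, we get
\begin{equation}\label{eq:mu}
\mu_l<\pi_m\ \text{ for }b\le l<m\le e,\qquad\text{and so}\qquad
\mu_t\le\cdots\le\mu_e.
\end{equation}

\begin{theorem}\label{thm:covers}
A word covers $v$ in the medium roast order if and only if it is a
transposition, a pushback, or a slide of $v$. For a slide $u$ we have
\[
\dim C_v-\dim C_u=1+d_1+d_2,
\]
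where $d_1$ is the number of redundant positions in
$(L_t\cup\cdots\cup L_{e-1})\setminus R$, and $d_2$ is the number of levels
$b<l\le e$ with $\pi_l\ne\min\{\pi_l,\ldots,\pi_e\}$.
\end{theorem}

\begin{example}
The word $143223$ has seven covers. They are the transpositions $413223$,
$341221$ and $243113$, the pushbacks $143233$ and $143224$, the slide $143323$
with data $(4,4,4,\emptyset)$, and the slide $113243$ with data
$(2,4,4,\emptyset)$. The last one has $d_1=1$.

The slide of $41321$ with data $(2,2,4,\{5\})$ has
$(\mu_2,\mu_3,\mu_4)=(1,1,2)$ and $d_2=1$. It is the word $44312$, and we
recover the cover with dimension difference two found in \cite[\S4]{BR}.
\end{example}

\begin{remark}
The slides with $t=e$ are instances of the Pushback Rule as it is formulated in
\cite[\S4]{BR}. The same section states a Superpushback Rule, which needs an
additional hypothesis in the medium roast order: read literally, it would make
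$1123$ cover $1323$, and these words are incomparable \cite[\S1]{BR}. We do not
use that rule.
\end{remark}

We first show that the three moves are enough.

\begin{prop}\label{prop:complete}
If $v<w$, then $u\le w$ for some transposition, pushback, or slide $u$ of $v$.
\end{prop}

\begin{proof}
Take a generic $M\in C_w$, and assume that no transposition or pushback of $v$
is below or equal to $w$. By Lemma~\ref{lem:closure},
\begin{equation}\label{eq:assume}
\text{every $v$-flag for $M$ has type $\pi$ and drops no redundant position.}
\end{equation}
Fix a $v$-flag $V_\bullet$ for $M$. We will find a slide by intersecting this
flag with a hyperplane.

\smallskip
\emph{Step 1: the hyperplane.}
Since $M\notin C_v$, the flag drops some $p_l$, and then
$\spn{A_{l-1}+p_l}\ne V_l$. Let $b$ be the largest level with
$\spn{A_{b-1}+p_b}\ne V_b$. For $b\le l<k$ we have $\spn{A_l+p_{l+1}}=V_{l+1}$
and $\spn{A_l}\subseteq V_l$. Together with $\spn{A_k}=V_k$, this gives
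\begin{equation}\label{eq:span}
\spn{A_l}=V_l\quad(b\le l\le k),\qquad M_{p_{l+1}}\notin V_l\quad(b\le l<k).
\end{equation}

If level $b$ is open, put $e=b$ and $R=\emptyset$, and let $H$ be any hyperplane
of $V_b$ that contains $\spn{A_{b-1}+p_b}$.

Suppose that level $b$ is not open. By \eqref{eq:span} there is a redundant
$a\in L_b$ with $M_a\notin\spn{A_{b-1}+p_b}$. Then $a>p_{b+1}$, so $b<k$. Put
$R=\{a\}$, and let $e>b$ be the first level that is open or satisfies
$a<p_{e+1}$. In particular, $a>p_e$. We claim that
\begin{equation}\label{eq:escape}
M_a\notin\spn{(A_{l-1}+p_l)-a}\qquad\text{for }b\le l\le e.
\end{equation}
This is true for $l=b$. Assume it for some $l<e$. Level $l$ is not open and
$a>p_{l+1}$, so $[p_{l+1}-1]\subseteq(A_{l-1}+p_l)-a$. If $M_a$ were in
$\spn{A_l-a}$, then Lemma~\ref{lem:dominate} with $h=k$ and $p=p_{l+1}$ would
give $M_{p_{l+1}}\in V_l$, contrary to \eqref{eq:span}. Thus $\spn{A_l-a}$ is a
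hyperplane of $V_l$ that misses $M_a$. Adding the vector $M_{p_{l+1}}\notin V_l$
does not change its intersection with $V_l$, which proves \eqref{eq:escape} for
$l+1$. Now let $H=\spn{(A_{e-1}+p_e)-a}$. The argument also shows that
\begin{equation}\label{eq:spanned}
H\cap V_l=\spn{A_l-a}\qquad\text{for }b\le l<e.
\end{equation}

In both cases, $H$ is a hyperplane of $V_e$ that contains
$\spn{(A_{e-1}+p_e)\setminus R}$ but not $V_b$. Let $t\le b$ be the first level
with $V_t\not\subseteq H$. For $t\le l\le e$, the space $H_l=H\cap V_l$ is a
hyperplane of $V_l$, and $H_t=V_{t-1}$. So $p_t$ is dropped, and $t\ge2$. If
$t<e$, then all of $L_t\setminus R$ is dropped, and \eqref{eq:assume} gives (S3).
Write $\lead H_l=P_l-\nu_l$. Then $\nu_t=\pi_t$, and
$\nu_l\in\{\nu_{l-1},\pi_l\}$ because $H_{l-1}\subset H_l$.

\smallskip
\emph{Step 2: for $t<l\le b$ we have $\pi_l<\pi_t$ and $\nu_l=\pi_t$.}
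We use induction on $l$. Suppose that $\pi_l>\pi_t$, and choose $z\in V_l$ with
lead $\pi_l$. For $t\le m<l$, replace $V_m$ by $H_m+\CC z$. This space contains
$\spn{A_m}$, since $m<b$, and its lead set is $P_m-\pi_t+\pi_l$. We obtain a
$v$-flag of type greater than $\pi$, contrary to \eqref{eq:assume}. Hence
$\pi_l<\pi_t=\nu_{l-1}$, and for $h=\pi_l$ we have $\pr_hH_{l-1}=\pr_hV_{l-1}$.
Since $V_l=H_l+V_{l-1}$, it follows that $\pr_hH_l=\pr_hV_l$. Thus
$\pi_l\in\lead H_l$, and $\nu_l=\pi_t$.

\smallskip
\emph{Step 3: for $b\le l<m\le e$ we have $\nu_l<\pi_m$.}
Suppose that $h=\pi_m$ is smaller than $\nu_l$. Then $\pr_hH_l=\pr_hV_l$, so
$\pr_hM_a\in\pr_h\spn{A_l-a}$ by \eqref{eq:spanned}. By \eqref{eq:escape} we can
apply Lemma~\ref{lem:dominate} with $p=p_e$. It shows that the columns
$p_{l+1},\ldots,p_m$ project into $\pr_hV_l$. Together with $V_l$, these columns
span $V_m$, so $\pr_hV_m=\pr_hV_l$. This is impossible, because
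$h\in P_m\setminus P_l$.

\smallskip
\emph{Step 4: the slide.}
Steps 2 and 3 give (S1). They also give $\nu_l\le\mu_l$ for $t\le l\le e$.
Indeed, there is equality for $l\le b$. For $l>b$, either
$\nu_l=\nu_{l-1}\le\mu_{l-1}\le\mu_l$, or $\nu_l=\pi_l$, in which case
$\mu_l=\pi_l$ by Step 3.

If none of the levels $t,\ldots,b-1$ is open, then (S2) holds. Otherwise,
replace both $b$ and $e$ by the first open level among them, and replace $R$ by
$\emptyset$. Then (S2) holds, and (S1), (S3) and $\nu_l\le\mu_l$ remain true. In
either case, let $u$ be the slide with data $(t,b,e,R)$. By \eqref{eq:newsets} we
have $\spn{A'_{l-1}}\subseteq H_l$ for $t\le l\le e$, and $\nu_l\le\mu_l$ gives
$\dim\pr_hH_l\le|P'_{l-1}\cap[h]|$ for all $h$. Therefore
\[
V_1\subset\cdots\subset V_{t-1}=H_t\subset\cdots\subset H_e\subset V_e
\subset\cdots\subset V_k
\]
is a $u$-flag for $M$, and $u\le w$.
\end{proof}

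The next statement will show that nothing lies between $v$ and one of its
slides.

\begin{prop}\label{prop:unique}
Let $u$ be the slide of $v$ with data $(t,b,e,R)$. A generic matrix $M\in C_u$
has exactly one $v$-flag. This flag has type $\pi$, and the only position that
it drops is $p_t$.
\end{prop}

\begin{proof}
Let $V'_\bullet\in\Omega_{\pi'}$ be the flag of $M$, and put $H_l=V'_{l-1}$ for
$t\le l\le e$, so that $\lead H_l=P_l-\mu_l$. Set $V_l=V'_l$ for $l<t$ and for
$l\ge e$. For $b\le l<e$, set $V_l=H_l+\CC M_a$. Since $M_a$ is generic in
$V'_e$, we get $\lead V_l=P_l$ from \eqref{eq:genericvector} and \eqref{eq:mu}.
Finally, choose $z\in V_b$ with lead $\pi_t$, and set $V_l=H_l+\CC z$ for
$t\le l<b$. Again $\lead V_l=P_l$. By \eqref{eq:newsets}, $V_\bullet$ is a
$v$-flag of type $\pi$, and it drops $p_t$.

Let $\widetilde V_\bullet$ be any $v$-flag for $M$. For $l<t$ and for $l\ge b$ we
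have $V_l=\spn{A_l}$, so $\widetilde V_l=V_l$. Suppose that $t<b$. Then
$V_{t-1}\subset\widetilde V_t\subset V_b$, so $\lead\widetilde V_t=P_{t-1}+c$ for
some $c\in\{\pi_t,\ldots,\pi_b\}$. We have $c\ge\pi_t$ because
$\widetilde V_\bullet\in\overline\Omega_\pi$, and hence $c=\pi_t$ by (S1). The
sets $P_b$ and $P_{t-1}$ have the same elements greater than $\pi_t$, so every
vector of $V_b$ with lead greater than $\pi_t$ lies in $V_{t-1}$. It follows that
$\widetilde V_t=V_{t-1}+\CC z$. For $t\le l<b$ we now get
$\widetilde V_l\supseteq\spn{A_l}+\CC z=V_l$. This proves uniqueness.

It remains to show that a position $j\ne p_t$, of level $l$, is not dropped.
This is clear if $l<t$ or $l>e$. Let $t\le l\le e$ and $j\notin R$. The flag
$V_\bullet$ depends only on $V'_\bullet$ and on the column indexed by $R$, if
there is one. Given these, $M_j$ is a generic vector of $V'_{\lambda'(j)}$, so it
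suffices to check that this space is not contained in $V_{l-1}$. If
$j\in L_e-p_e$, the space is $V_e$. Otherwise it is $H_l$, and $l>t$ by (S3). Now
$H_l$ and $V_{l-1}$ have the same dimension, and they differ: if $l\le b$, then
$\pi_t\notin\lead H_l$, and if $l>b$, then $M_a\notin H_l$.

Finally, let $j=a\in R$. If $b=t$, then $M_a\notin V'_{t-1}=V_{b-1}$. If $b>t$,
then $\pi_b\in\lead(H_{b-1}+\CC M_a)$ by \eqref{eq:genericvector} and (S1). Since
$H_{b-1}\subset V_{b-1}$ and $\pi_b\notin\lead V_{b-1}$, we again get
$M_a\notin V_{b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By Proposition~\ref{prop:unique}, every slide lies strictly above $v$. By
Proposition~\ref{prop:complete}, every cover is then on our list. To see that a
slide $u$ is a cover, it is enough to show that a word $u'\le u$ on the list must
equal $u$.

Take a generic $M\in C_u$; it lies in $\overline C_{u'}$. If $u'$ were a
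transposition or a pushback, then $M$ would have a $v$-flag of type different
from $\pi$, or one that drops a redundant position.
Proposition~\ref{prop:unique} excludes both. So $u'$ is a slide, with data
$(t',b',e',R')$. Applying Proposition~\ref{prop:unique} to $u'$ and using the
last statement of Lemma~\ref{lem:closure}, we see that $M$ has a $v$-flag that
drops $p_{t'}$. Hence $t'=t$.

By (S1) and (S2), $b$ is the first level $l\ge t$ that is open or satisfies
$\pi_{l+1}>\pi_t$. The set $R$ is empty exactly when $b$ is open, and $R$
determines $e$. So if $u'\ne u$, then $R=\{a\}$ and $R'=\{a'\}$ for distinct
redundant $a,a'\in L_b$. By \eqref{eq:newsets}, $f_{u'}(k,A_b-a')=b-1$. On the
other hand, $u$ has $b$ different letters on $A_b-a'$, so $f_u(k,A_b-a')\ge b$.
This contradicts $u'\le u$.

For the dimension, note that
$\sum_j(\lambda(j)-\lambda'(j))=(e-t+1)+d_1-(e-b)$. The permutation $\pi'$ is
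obtained from $\pi$ by going through $l=t+1,\ldots,e$ and exchanging the entries
$\mu_{l-1},\pi_l$ in places $l-1,l$ whenever $\mu_l=\mu_{l-1}$. An exchange
removes an inversion if $l\le b$ and creates one if $l>b$. Thus
$\inv\pi'-\inv\pi=d_2-(b-t)$, and the formula follows from \eqref{eq:dim}.
\end{proof}

\begin{cor}
All maximal chains of $W_{n,k}$ have the same length if and only if $k\le3$ or
$k=n$.
\end{cor}

\begin{proof}
The poset has the least element $12\cdots kk\cdots k$. A maximal element has no
transposition or pushback, so its permutation is decreasing and its redundant
positions have level $1$. Hence all maximal elements have cells of the same
dimension. A slide with $d_1+d_2>0$ needs $e\ge t+2\ge4$, and there are no slides
if $k=n$. So for $k\le3$ or $k=n$, every cover lowers the dimension by one.

Let $4\le k<n$. The word that begins with $12432$, continues with
$5,\ldots,k$, and is padded with $1$'s has a slide with data $(2,2,4,\{5\})$,
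which lowers the dimension by two. It therefore suffices to show that every word
$(\lambda,\pi)$ other than the least one covers a word whose cell has dimension
one larger. If $\pi$ is not the identity, undo a transposition. Otherwise, take
the first $j$ with $\lambda(j)<\min\{j,k\}$ and raise its level by one. This
undoes a pushback or a slide with $t=e$.
\end{proof}

\section{The Dedekind--MacNeille completion}\label{sec:completion}

The reason for the definition of visible sets is that a rank condition on such a
set can be imposed by a single Fubini word, without imposing anything else.

Let $P\subset[k]$ have size $s$, where $1\le s\le k-1$, and let
$[s]\subseteq A\subset[n]$ with $|A|\le n-k+s$. Define a word
$G(A,P)=(\lambda,\pi)$ as follows. For $j\in A$, set $\lambda(j)=\min\{j,s\}$.
The $i$-th smallest position outside $A$ gets level $\min\{s+i,k\}$. The
permutation $\pi$ lists $P$ in increasing order, followed by $[k]\setminus P$ in
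increasing order. Thus $A_s=A$ and $P_s=P$.

\begin{lemma}\label{lem:grass}
We have
\begin{equation}\label{eq:grass}
f_{G(A,P)}(h,J)=\min\{\,|J|,\ h,\ |P\cap[h]|+|J\setminus A|\,\}.
\end{equation}
Consequently, $G(A,P)\le w$ if and only if $f_w(h,A)\le|P\cap[h]|$ for all $h$.
\end{lemma}

\begin{proof}
The three numbers are the terms $l=0$, $l=k$ and $l=s$ of \eqref{eq:rank}. For
$0<l<s$ we have $A_l=[l]$ and $\rho(h,l)=\min\{l,|P\cap[h]|\}$. For $s<l<k$ we
have $|A_l\setminus A|=l-s$ and $\rho(h,l)=\min\{h,|P\cap[h]|+l-s\}$. So every
other term is at least as large as one of these three. The second statement
follows by Boolean growth.
\end{proof}

\begin{lemma}\label{lem:hat}
The map $g\mapsto\widehat g$ defined by \eqref{eq:hat} is a closure operator on
the set of quilts with the pointwise order, and it fixes every $f_w$.
\end{lemma}

\begin{proof}
Each term in \eqref{eq:hat} satisfies Boolean growth, and so does their minimum.
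The sets $\emptyset$ and $[n]$ are visible, so
$\widehat g(h,J)\le\min\{h,|J|\}$, while Boolean growth of $g$ gives
$g\le\widehat g$. Hence $\widehat g$ is a quilt. If $g\le g'$, then every set
that is visible for $g'$ is visible for $g$, so $\widehat g\le\widehat{g'}$. The
quilts $g$ and $\widehat g$ agree on the visible sets of $g$. They therefore have
the same visible sets, and the map is idempotent. Finally, the sets $A_l$ of $w$
are visible for $f_w$, so $\widehat{f_w}\le f_w$ by \eqref{eq:rank}.
\end{proof}

We also need the following observation. If $k<n$, then
\begin{equation}\label{eq:nobound}
\text{the words $G(\{1,j\},\{1\})$, $2\le j\le n$, have no common upper bound in
$W_{n,k}$,}
\end{equation}
because the columns of a matrix of rank $k\ge2$ cannot all be parallel.

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
The criterion of Section~\ref{sub:completions} is self-dual, so we work with the
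pointwise order. By Lemma~\ref{lem:hat}, $\DM_{n,k}$ contains every $f_w$, and
$\widehat{f_X}$ is the least element of $\DM_{n,k}$ that lies above all $f_w$
with $w\in X$. So $\DM_{n,k}$ has a least element, and the join of
$\widehat{f_X}$ and $\widehat{f_Y}$ is $\widehat{f_{X\cup Y}}$. Hence it is a
lattice in which every element is a join of quilts $f_w$. It remains to show
that every element is also a meet of such quilts.

Let $g=f_X$ with $X\ne\emptyset$. We claim that $\widehat g$ is the pointwise
minimum of the quilts $f_v\ge g$. Each of them is at least $\widehat g$ by
Lemma~\ref{lem:hat}. By Boolean growth, it is now enough to find, for each
visible set $A$, a word $v$ with $f_v\ge g$ and $f_v(h,A)=g(h,A)$ for all $h$.
Put $s=g(k,A)$. If $s=0$, then $A=\emptyset$, since columns are nonzero. If
$s=k$, then $g(h,A)=h$. In these two cases the least word works. Otherwise, let
$P=\{h\colon g(h,A)>g(h-1,A)\}$. We have $[s]\subseteq A$ by visibility and
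$|A|\le n-k+s$ by Boolean growth. By Lemma~\ref{lem:grass}, the word $v=G(A,P)$
has the required properties.

Finally, consider the least element $\widehat{f_\emptyset}$. If $k<n$, then by
\eqref{eq:nobound} no $\widehat{f_X}$ with $X\ne\emptyset$ lies below all $f_w$,
so the meet of all $f_w$ is $\widehat{f_\emptyset}$. If $k=n$, then every quilt
has $g(n,A)=|A|$, so its visible sets are the initial intervals. On these,
$f_\emptyset$ agrees with $f_w$ for $w=n\cdots21$, and hence
$\widehat{f_\emptyset}=f_w$.
\end{proof}

\begin{example}
Take $X=\{12113,\,12131,\,12311\}\subset W_{5,3}$. The columns $\{1,3,4,5\}$ have
rank $2$ for each of the three words, so $f_X(3,\{1,3,4,5\})=2$. This set is not
visible, since it misses $2$. The only visible sets of rank less than $3$ are
$\emptyset$, $\{1\}$ and $\{1,2\}$, and we get
$\widehat{f_X}(h,J)=\min\{h,|J|\}$. So the meet of the three words is the least
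word $12333$, even though their varieties satisfy a common nontrivial rank
condition.
\end{example}

\section{Irreducible elements}\label{sec:irreducible}

From now on, joins and meets refer to the medium roast order.

\begin{defin}
A \emph{rank condition} is a quadruple $\gamma=(A,s,h,r)$ such that
$1\le s\le k-1$, $[s]\subseteq A\subset[n]$, $|A|\le n-k+s$, and either
\[
(h,r)=(k,s),\qquad\text{or}\qquad 0\le r<\min\{h,s\}\ \text{ and }\ h+s-r\le k.
\]
A word $w$ \emph{satisfies} $\gamma$ if $f_w(k,A)\le s$ and $f_w(h,A)\le r$. We
put $G_\gamma=G(A,P)$, where $P=[r]\cup\{h+1,\ldots,h+s-r\}$.
\end{defin}

Since $|P\cap[h']|=\min\{h',\,s,\,r+\max\{0,h'-h\}\}$, Lemma~\ref{lem:grass}
shows that $w$ satisfies $\gamma$ if and only if $G_\gamma\le w$. By
Lemma~\ref{lem:closure}, every word is the join of the words $G_\gamma$, where
$\gamma$ runs over those quadruples $(A_l,l,h,\rho(h,l))$ that are rank
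conditions; the remaining inequalities follow from these. In particular, every
join-irreducible element has the form $G_\gamma$.

\subsection{Join-irreducible elements}

\begin{theorem}\label{thm:join}
Let $\gamma=(A,s,h,r)$ be a rank condition, and put $I=A\setminus[s]$ and
$i=|I|$. Then $G_\gamma$ is join-irreducible in $\DM_{n,k}$ if and only if the
following hold:
\begin{itemize}
\item[(J1)] $s=k-1$ or $s+1\notin A$;
\item[(J2)] $1\le i\le s$ if $h=k$, and $i\le\min\{r+1,s-1\}$ if $h<k$;
\item[(J3)] if $i=r+1=n-k$, then $\min I\le n-h+1$.
\end{itemize}
\end{theorem}

For $k=n$ we have $I=\emptyset$, and we get the bigrassmannian permutations.

\begin{proof}
\emph{Necessity.} Call a rank condition $\gamma'$ \emph{weaker} than $\gamma$ if
$G_{\gamma'}<G_\gamma$. For each $\gamma'$ used below, Boolean growth shows that
$\gamma$ implies $\gamma'$, and \eqref{eq:grass} shows that $G_{\gamma'}$
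violates $\gamma$, so $\gamma'$ is weaker. Assume that $G_\gamma$ is
join-irreducible. Then some word $w$ violates $\gamma$ and satisfies all weaker
conditions. If $h<k$, one of these is $(A,s,k,s)$, so $f_w(k,A)\le s$. In all
cases, $f_w(h,A)>r$.

Suppose that (J1) fails. If $h+s-r<k$, then $w$ satisfies $(A,s+1,h,r)$, a
contradiction. If $h+s-r=k$, then $h\ge r+2$, so $f_w(h,A+y)\ge r+2$ for some
$y\notin A$. Then $w$ violates the weaker condition $(A+y,s+1,h,r+1)$. This
proves (J1).

If $I=\emptyset$, then $h<k$, since otherwise $G_\gamma$ is the least word, and
there is nothing more to check. Let $I\ne\emptyset$. The word $w$ satisfies
$(A-x,s,h,r)$ for all $x\in I$. So $f_w(h,A)=r+1$, and in a generic matrix of
$C_w$ each column of $I$ is independent of the other columns of $A$, already in
the first $h$ rows. Therefore
\[
f_w(h,[s])=r+1-i\ge0\qquad\text{and}\qquad f_w(k,[s])=f_w(k,A)-i\ge1,
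\]
which gives (J2).

Suppose that (J3) fails, and let $x=\min I\ge n-h+2$. Since $x\le n-i+1$, we have
$h>r+1$, and $h<k$ by (J2). Now $f_w(k,[s])\le s-(n-k)$, so all redundant
positions of $w$ lie in $[s]$. A set $A_l$ of $w$ that meets $I$ is thus an
interval $[j]$ with $j\ge x$ and $k-l=n-j$. For such $l$,
\[
\rho(h-1,l)\ge h-1-(n-j)\ge j-x+1\ge|I\cap A_l|.
\]
By \eqref{eq:rank}, $f_w(h-1,I)=r+1$. So $w$ violates the weaker condition
$(A,s,h-1,r)$, a contradiction.

\smallskip
\emph{Sufficiency.} Assume (J1)--(J3), and write $G_\gamma=G(A,P)$. We first
construct a word $w$ such that:
\begin{enumerate}
\item[(a)] $f_w(h,A)=r+1$, and $f_w(h',A)\le|P\cap[h']|$ for $h'\ne h$;
\item[(b)] $f_w(h,A-x)=r$ for all $x\in I$, and for $x=s$ if $I=\emptyset$;
\item[(c)] if $s<k-1$, then $f_w(h,A\cup\{s+1\})=r+1$.
\end{enumerate}
Let $Q=(P\setminus\{h+1\})\cup\{h\}$. Then $|Q\cap[h]|=r+1$, and
$|Q\cap[h']|=|P\cap[h']|$ for all other $h'\in[k]$. Let $Q_0$ be $Q$ without its
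$i$ smallest elements. By (J2), $1\le|Q_0|\le s$ and $|Q_0\cap[h]|=r+1-i$. Choose
$w$ on $A$ so that $w([s])=Q_0$ and $w(I)=Q\setminus Q_0$, with $w(s)=h$ if
$I=\emptyset$. If $s<k-1$, put $w(s+1)=w(1)$ when $h=k$, and $w(s+1)=h+1$ when
$h<k$. Since $n-|A|\ge k-s$, we can complete $w$ to a Fubini word.
Lemma~\ref{lem:rank} gives
\[
|Q\cap[h']|\le f_w(h',A)\le\min\{h',\,|Q_0\cap[h']|+i\}.
\]
It also gives $f_w(h,[s])=r+1-i$, and the same value for $f_w(h,[s+1])$ if
$s<k-1$. Properties (b) and (c) follow, and so does (a) for $h'\ge h$. If
$Q\setminus Q_0=[i]$, then (a) follows for all $h'$.

The only other case is $i=r+1<h$. Here $s<k-1$, and all letters of $Q_0$ exceed
$h$. We choose $w$ more carefully, so that $x=\min I$ has the letter $h$ and only
larger letters precede the first $h$. Then $f_w(h-1,[s]+x)=0$, so
$f_w(h-1,A)\le r$, which completes (a). If $i<n-k$, we put $w(s+1)=h$ instead of
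$h+1$. There is still room for all letters, and (c) holds because
$f_w(h,[s+1]+x)=1$. If $i=n-k$, we fill the positions $s+1,\ldots,x-1$ with
distinct letters outside $Q$ that exceed $h$. There are $k-h-|Q_0|=n-h-s$ such
letters, which is enough by (J3).

By (a), $w$ violates $\gamma$. It remains to show that $v\le G_\gamma$ and
$v\not\le w$ imply $v=G_\gamma$. By Lemma~\ref{lem:closure}, there are $h'$ and
$t<k$ such that the set $B=A_t$ of $v$ satisfies
\[
f_w(h',B)>f_v(h',B)\ge f_{G_\gamma}(h',B).
\]
Since $f_w(h',B)\le\min\{h',|B|\}$, the right-hand side equals
$|P\cap[h']|+|B\setminus A|$ by \eqref{eq:grass}. Hence
$f_w(h',A\cap B)>|P\cap[h']|$. By (a), we get $h'=h$,
$f_w(h,B)=r+1+|B\setminus A|$ and $f_v(h,B)=r+|B\setminus A|$. By (b), $B$
contains $I$, and it contains $s$ if $I=\emptyset$. By (c), $s+1\notin B$ if
$s<k-1$. Since $[t]\subseteq B$, we have $t\le s$ in all cases. Now
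\[
t=f_v(k,B)\ge f_{G_\gamma}(k,B)=\min\{|B|,\,k,\,s+|B\setminus A|\},
\]
so either $B=[t]$, or $t=s$ and $B\subseteq A$. By what we know about $B$, both
alternatives force $t=s$ and $B=A$. Thus $v$ satisfies $\gamma$, and
$v=G_\gamma$.
\end{proof}

\begin{cor}
If $k<n$, then $\DM_{n,k}$ is not distributive. In particular, it is not
isomorphic to a sublattice of $\quilt(C_k,B_n)$.
\end{cor}

\begin{proof}
By \eqref{eq:nobound}, the join of the words $G(\{1,j\},\{1\})$ is the greatest
element of $\DM_{n,k}$. The join-irreducible element $G_\gamma$ with
$\gamma=(\{1\},1,1,0)$ lies below this join, but below none of these words, since
they begin with the letter $1$. This cannot happen in a distributive lattice.
\end{proof}

\subsection{Meet-irreducible elements}

Let $w=(\lambda,\pi)$ and $h\in[k]$. Call a level $l\ge2$ \emph{special} if
$|L_l|\ge2$ or $\pi_{l-1}\le h<\pi_l$.

\begin{theorem}\label{thm:meet}
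The meet-irreducible elements of $\DM_{n,k}$ are the following words.
\begin{enumerate}
\item If $k<n$, the words in which $\pi$ is decreasing and every redundant
position has level $1$.
\item The words for which some $h\in[k]$ has these three properties:
\begin{itemize}
\item[(M1)] $\pi$ is a shuffle of $k,k-1,\ldots,h+1$ and $h,h-1,\ldots,1$, where
$h=k$ if $\pi$ is decreasing;
\item[(M2)] every repeated letter $c\ne w(1)$ satisfies $2\le c\le h$ and occurs
exactly twice, the second time after the first occurrence of $c-1$;
\item[(M3)] there is a special level, and if $t_1$ and $t_2$ are the first and
the last one, then
\[
m=t_1-1+\rho(h,t_2)-\rho(h,t_1-1)
\]
satisfies $m<p_{t_1}$ if $h<k$, and $m\le p_{t_1}$ if $h=k$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
A word $w$ is meet-irreducible if and only if it violates a rank condition
$(A,s,h,r)$ that all larger words satisfy. Given $A$ and $h$, put
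$\psi(l)=\rho(h,l)+|A\setminus A_l|$, and call $l$ \emph{tight} if $\psi(l)$
equals the minimum $f_w(h,A)$.

\smallskip
\emph{Necessity.} Take such a rank condition. If $f_w(k,A)>s$, we can replace it
by $(A,s,k,s)$. So we may assume that $h=k$ or $f_w(k,A)\le s$. Then
$f_u(h,A)\le r<f_w(h,A)$ for all $u>w$.

Exchanging two letters that are both at most $h$, or both greater than $h$, does
not change $\psi$. It therefore cannot move $w$ up, and $\pi$ is a shuffle as in
(M1). If $\pi_{l-1}\le h<\pi_l$, then exchanging these two letters changes $\psi$
only at $l-1$, where it decreases by one. So $l-1$ is tight, and
$\psi(l)\ge\psi(l-1)$ gives $A\cap L_l=\emptyset$. The pushback of a redundant
position $a$ of level $l\ge2$ also changes $\psi$ only at $l-1$, by one, and only
if $a\in A$. So $a\in A$, the level $l-1$ is tight, and $f_w(h,A)=r+1$. Now
$\psi(l)\ge\psi(l-1)$ gives $\pi_l\le h$ and $A\cap L_l=\{a\}$, whence
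$L_l=\{p_l,a\}$. In summary, for every special level $l$, the level $l-1$ is
tight and $p_l\notin A$.

Let $L_b=\{p_b,a\}$ with $b\ge2$ and $c=\pi_b$, and suppose that $c=1$ or that
$a$ precedes the first $c-1$. Choose $e\ge b$ with $p_e<a<p_{e+1}$. The levels
$b+1,\ldots,e$ have letters greater than $h$, so they are singletons. Hence there
is a slide with $t=b$ that ends at $e$. It has $A'_{l-1}=A_l-a$ and
$P'_{l-1}=P_l-\mu_l$ for $b\le l\le e$. Since $a\in A$, its function $\psi'$
satisfies $\psi'(l-1)\ge\psi(l)$ for these $l$, and it agrees with $\psi$
elsewhere. The minimum does not decrease, a contradiction. This proves (M2).

If there is no special level, then $w$ is as in (1); here $k<n$, because the
greatest element of a lattice is not meet-irreducible. Otherwise, let
$A^+=A\cup\{p_1,\ldots,p_{t_1-1}\}$. We claim that $l+|A^+\setminus A_l|\ge m$ for
all $l$. This is clear for $l\ge t_2$, as $t_2\ge m$. For either kind of special
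level, we have $\psi(t_2-1)\ge\rho(h,t_2)$. Since $t_2-1$ is tight, it follows
that
\[
l+|A\setminus A_l|\ge l+\rho(h,t_2)-\rho(h,l)\ge m
\qquad\text{for }t_1-1\le l<t_2.
\]
The case $l<t_1-1$ follows from the case $l=t_1-1$, because $A^+$ contains
$p_{l+1},\ldots,p_{t_1-1}$. Thus $f_w(k,A^+)\ge m$. As $[s]\subseteq A$ and
$p_{t_1}\notin A$, we obtain
\[
m\le f_w(k,A)+|A^+\setminus A|\le f_w(k,A)+p_{t_1}-1-s.
\]
If $h<k$, then $f_w(k,A)\le s$. If $h=k$, then a special level contains a
redundant position, so $f_w(k,A)=s+1$. This proves (M3). Finally, if $\pi$ is
decreasing and $h<k$, then replacing $h$ by $k$ changes neither the special
levels nor $m=t_2$, so (M1)--(M3) hold with $h=k$.

\smallskip
\emph{Sufficiency.} The words in (1) have no covers by Theorem~\ref{thm:covers},
and $W_{n,k}$ has no greatest element by \eqref{eq:nobound}. So they are
meet-irreducible. Now assume (M1)--(M3), and put
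\[
A=A_{t_1-1}\cup\{\max L_l\colon t_1\le l\le t_2,\ \pi_l\le h\},\qquad
r=\rho(h,t_2)-1.
\]
We have $\psi(l)=r+1$ for $t_1-1\le l\le t_2$. By Lemma~\ref{lem:rank},
$f_w(h,A)=r+1$ and $f_w(k,A)=m$, so these levels are tight. Let $s=m$ if $h<k$,
and $s=m-1$ if $h=k$. Then $[s]\subseteq A$ by (M3).

We check that $(A,s,h,r)$ is a rank condition. If $h=k$, then $r=s=t_2-1$, and
$A$ misses the $k-s$ positions $p_{t_2},\ldots,p_k$. If $h<k$, then
$0\le r<\min\{h,s\}$, and $|A|\le n-k+s$ because $f_w(k,A)=s$. Moreover, $s-r-1$
counts the levels before $t_1$ whose letter exceeds $h$. Since $\pi$ is not
decreasing, some special level also has a letter exceeding $h$. Thus
$s-r\le k-h$, and in particular $s\le k-1$.

The word $w$ violates this condition, so it remains to show that every cover of
$w$ decreases $\psi$ at a tight level. A transposition exchanges a letter that is
at most $h$ with a later letter that exceeds $h$. It decreases $\rho(h,l-1)$ for
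some $l$ with $\pi_{l-1}\le h<\pi_l$, and $l-1$ is tight. A pushback moves an
element of $A$ from a special level $l$ into $A_{l-1}$, and again $l-1$ is tight.
Finally, there are no slides. By (M2), no level $l\ge2$ is open, so a slide would
have $R=\{a\}$ with $a<p_{e+1}$. By (M1) and (M2), the letter $\pi_b-1$ would then
occur among $\pi_{b+1},\ldots,\pi_e$, contrary to (S1). Theorem~\ref{thm:covers}
completes the proof.
\end{proof}

\section{Enumeration and complexity}\label{sec:enumeration}

The logarithm of the number of $n\times n$ ASMs is of order $n^2$. For other
values of $k$, the completion can be far larger.

\begin{theorem}\label{thm:size}
Let $N=\max\bigl\{\binom{n-i}{i}\colon0\le i\le\min\{k-1,n-k\}\bigr\}$. Then
\[
n^{-3}N\le\log_2|\DM_{n,k}|\le n^4N.
\]
For $k\le n/5$, we have
$\log_2|\DM_{n,k}|=(1+O(k/n))\binom{n-k+1}{k-1}$.
\end{theorem}

The numbers $\binom{n-i}{i}$ add up to a Fibonacci number, and the largest of
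them has $i=\frac{5-\sqrt5}{10}\,n+O(1)$, where $\frac{5-\sqrt5}{10}<0.28$. So
$N=\varphi^{n+o(n)}$ for $0.28n\le k\le0.72n$, as stated in the introduction.

\begin{proof}
An element of a finite lattice is determined by the join-irreducibles below it,
so $\log_2|\DM_{n,k}|$ is at most their number. By Theorem~\ref{thm:join}, they
have $i\le\min\{s,n-k\}$. For given $s,h,r,i$, there are at most
$\binom{n-s}{i}\le\binom{n-i}{i}\le N$ of them. This proves the upper bound.

For the lower bound, we find rank conditions $\gamma_I$ and words $w_I$, indexed
by a family $\mathcal I$, such that $w_I$ satisfies $\gamma_{I'}$ if and only if
$I\ne I'$. The subsets of $\{G_{\gamma_I}\}$ then have distinct joins, and
$\log_2|\DM_{n,k}|\ge|\mathcal I|$. Let $i$ attain the maximum $N$. We may assume
that $i\ge1$, since $|\DM_{n,k}|\ge2$.

If $i=k-1$, let $\mathcal I$ consist of all $(k-1)$-subsets of
$\{k,\ldots,n\}$, and put $\gamma_I=([k-1]\cup I,k-1,k,k-1)$. Let $w_I$ have the
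letters $2,\ldots,k$ on $I$ and the letter $1$ elsewhere. Then
$f_{w_I}(k,[k-1]\cup I')=1+|I\cap I'|$, as required, and
$|\mathcal I|=\binom{n-k+1}{k-1}$.

If $i\le k-2$, let $\mathcal I$ be a largest family of $i$-subsets of
$\{i+2,\ldots,n\}$ with the same sum of elements. Then
$|\mathcal I|\ge n^{-2}\binom{n-i-1}{i}\ge n^{-3}N$. Put
$\gamma_I=([i+1]\cup I,i+1,i,i-1)$. Let $w_I$ have the letter $k$ on $[i+1]$, the
letters $1,\ldots,i$ on $I$, and letters greater than $i$ elsewhere. Such a
Fubini word exists because $i\le n-k$. It violates $\gamma_I$, and it has rank at
most $i+1$ on every set $[i+1]\cup I'$. Let $I'\ne I$. Since the sums agree,
there is $q$ such that the $q$-th smallest element of $I'$ is less than the
$q$-th smallest element $x$ of $I$. Taking $l=\lambda(x)-1$ in \eqref{eq:rank},
we get $f_{w_I}(i,[i+1]\cup I')\le(q-1)+(i-q)$. So $w_I$ satisfies $\gamma_{I'}$.

Now let $k\le n/5$. The first family above gives the lower bound
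$\binom{n-k+1}{k-1}$, and by (J2) it contains all join-irreducibles with
$s=i=k-1$. For the others, write $s=k-1-d$ and $i=s-d'$ with $d+d'\ge1$. Since
$i-1\le r\le s$ and $0<h-r\le k-s$, there are at most $(d+1)(d'+2)$ choices for
$(h,r)$. Comparing consecutive binomial coefficients gives
\[
\binom{n-s}{i}\le\Bigl(\frac{4k}{n}\Bigr)^{d+d'}\binom{n-k+1}{k-1}.
\]
Summing over $d$ and $d'$ proves the last statement.
\end{proof}

The join of a list of permutations in the ASM lattice is found by comparing
their rank tables entry by entry. Unless $\mathrm P=\mathrm{NP}$, no encoding of
$\DM_{n,k}$ allows joins of lists of words to be computed and compared in
polynomial time.

\begin{theorem}\label{thm:np}
The problem of deciding, given $n$, $k$ and a list of words in $W_{n,k}$,
whether the words have a common upper bound in $W_{n,k}$ is NP-complete.
\end{theorem}

\begin{proof}
The problem is in NP by Lemmas~\ref{lem:closure} and~\ref{lem:rank}. We reduce
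from the independent set problem, which is NP-complete \cite{Karp}. Let $\Gamma$
be a graph on $\{3,\ldots,n\}$, and ask for an independent set of size $k-1$. We
may assume that $\Gamma$ has no isolated vertices and that $3\le k\le n-2$. For
each edge $xy$, take the word $G(\{1,2,x,y\},\{1,2\})$. By
Lemma~\ref{lem:grass}, a word $w$ is a common upper bound if and only if
$f_w(k,\{1,2,x,y\})\le2$ for all edges.

If $I$ is an independent set of size $k-1$, then a word with the letters
$2,\ldots,k$ on $I$ and the letter $1$ elsewhere is an upper bound. Conversely,
the set $B$ of initial positions of an upper bound contains $1$ and meets each
$\{1,2,x,y\}$ in at most two elements. If $2\in B$, then $B$ contains no vertex
of $\Gamma$, contrary to $k\ge3$. So $B\setminus\{1\}$ is an independent set of
size $k-1$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection*{Recognition}
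A quilt $g$ belongs to $\DM_{n,k}$ if and only if $g=\widehat{f_X}$, where $X$
consists of the words $w$ in Theorem~\ref{thm:meet} with $f_w\le g$. This test is
not local, unlike the Boolean growth rule that characterizes corner sum
matrices. We do not have a local characterization for $k<n$, and
Theorem~\ref{thm:np} limits how useful one could be for computation.

\subsection*{Enumeration}
For $k=2$, a word is determined by its first letter and the set $A_1$, and
$W_{n,2}$ is the product of a two-element chain with the Boolean lattice
$B_{n-1}$ without its greatest element. For $n\ge3$ the completion adds only a
greatest element, so $|\DM_{n,2}|=2^n-1$. We know no exact formula for
$3\le k<n$.

\begin{open}
Find the asymptotics of $\log_2|\DM_{n,k}|$ when $n-k$ is fixed, and when $k/n$
tends to a constant in $(0,1)$.
\end{open}

\subsection*{The espresso order}
The transitive closure of the relation $\overline C_v\cap C_w\ne\emptyset$ is a
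second partial order on $W_{n,k}$, called the espresso order \cite{PR,BR}. The
proof of Proposition~\ref{prop:complete} does not carry over, since
Lemma~\ref{lem:dominate} needs a generic point of $C_w$.

\begin{open}
Determine the covering relations and the Dedekind--MacNeille completion of the
espresso order.
\end{open}

\end{document}
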